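\documentclass[10pt,reqno]{amsart}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathbf E}
\renewcommand{\P}{\mathbf P}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\T}{\mathcal T}
\newcommand{\GW}{\mathcal{GW}}
\newcommand{\Nor}{\mathcal N}
\newcommand{\dd}{\,\mathrm d}

\begin{document}
\title[Fluctuations of the metric dimension]{Fluctuations and large deviations of the metric dimension of random trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The metric dimension of a graph is the least number of sensors whose distances determine every vertex. Komj\'athy and \'Odor proved laws of large numbers for it in linear preferential attachment trees and in conditioned critical Galton-Watson trees of finite variance. For all linear preferential attachment trees we find the exact asymptotics of the point probabilities throughout the large deviation range, a central limit theorem with optimal rate, and a law of the iterated logarithm. For critical Galton-Watson trees we prove a local central limit theorem with explicit variance whenever the offspring variable satisfies $x\E[\xi;\xi>x]=o(\E[\xi^2;\xi\le x]^{3/2})$. This includes finite variance and every stable domain of attraction. The condition is sharp: with $O$ in place of $o$, asymptotic normality can fail under every normalisation.
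\end{abstract}

\section{Introduction}

Suppose that a signal is emitted at time zero from an unknown vertex of a graph $G$ and crosses one edge per unit of time. Sensors placed at some vertices record when it arrives. The \emph{metric dimension} (MD) $\beta(G)$, introduced by Slater \cite{Sl} and by Harary and Melter \cite{HM}, is the least number of sensors that always locate the source.

\emph{Algorithmic aspects.} Computing $\beta(G)$ is NP-hard in general \cite{KRR}. For trees there is an exact formula, recalled in Theorem \ref{thm:slater}.

\emph{Asymptotic results.} Bollob\'as, Mitsche and Pra\l at \cite{BMP} studied the MD of binomial random graphs. Mitsche and Ru\'e \cite{MR} proved a central limit theorem (CLT) for uniform random trees. Komj\'athy and \'Odor \cite{KO} proved a law of large numbers, with explicit constants, for linear preferential attachment trees and for critical Galton-Watson trees of finite variance. They noted that a CLT for binary search trees and recursive trees should follow from \cite{HJ}, and left the other cases open.

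Up to a bounded error, the MD is an additive functional of the tree. General CLTs for such functionals are known for increasing trees \cite{HJ,RW} and for Galton-Watson trees of finite variance \cite{J16,RSW}. A bare CLT in those settings should therefore be within reach of existing theorems, and it is not our main point. Those theorems give no rate, no local or large deviation estimate and no almost sure bound, and they exclude infinite variance. Finer results are known for simpler statistics: see \cite{BMS} for large deviations of the number of leaves, and \cite{Fu} for Berry--Esseen bounds for subtree counts. The degree counts of Galton-Watson trees are asymptotically normal under finite variance \cite{Kol,J16}, and in stable domains of attraction of index in $(1,2]$, see \cite{Th,BHJ}.

\emph{Our contribution.} The linear preferential attachment tree $\T_n$ grows from a root. Each new vertex chooses as its parent a vertex with $d$ children with probability proportional to the \emph{weight} $\rho+\chi d$. The parameters are $\chi=1$ and $\rho>0$ (rich-get-richer trees), $\chi=0$ and $\rho=1$ (the random recursive tree), or $\chi=-1$ and $\rho=m\in\{2,3,\dots\}$ ($m$-ary increasing trees, including the binary search tree). Put $x_*=1$ if $\chi\ge0$, and $x_*=(1-1/m)^2$ if $\chi=-1$. We shall see that $x_*$ is asymptotically the largest possible value of $\beta(\T_n)/n$.

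\begin{theorem}[Growing trees]\label{thm:PA}
The functions $\Lambda$ and $A$ defined in \eqref{eq:LA} are real-analytic, $\Lambda''>0$, and $\Lambda'(\mathbb R)=(0,x_*)$. Let $c=\Lambda'(0)$, $\sigma^2=\Lambda''(0)$ and $I(x)=\sup_t(tx-\Lambda(t))$.
\begin{enumerate}
\item[(i)] Uniformly for integers $k$ with $k/n$ in a compact subset of $(0,x_*)$,
\[
\P(\beta(\T_n)=k)=(1+o(1))\frac{A(t)}{\sqrt{2\pi n\Lambda''(t)}}\,e^{-nI(k/n)},\qquad\text{where }\Lambda'(t)=k/n .
\]
\item[(ii)] $\E\beta(\T_n)=cn+O(1)$ and $\Var\beta(\T_n)=\sigma^2n+O(1)$. With $\Phi$ the standard normal distribution function,
\[
\sup_x\big|\P(\beta(\T_n)\le cn+x\sigma\sqrt n)-\Phi(x)\big|=O(n^{-1/2}).
\]
\item[(iii)] Almost surely, for both choices of sign,
\[
\limsup_{n\to\infty}\ \pm\frac{\beta(\T_n)-cn}{\sqrt{2n\log\log n}}=\sigma .
\]
\end{enumerate}
\end{theorem}

Part (iii) gives the exact speed of convergence in \cite[Theorem 1.1]{KO}. By (i), the rate in (ii) cannot be improved.

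Next let $\xi$ be an offspring variable with $p_k=\P(\xi=k)$, $\E\xi=1$ and $p_1<1$. Let $\delta=\gcd\{k:p_k>0\}$, and let $\GW_n$ be the Galton-Watson tree conditioned to have $n$ vertices, where $n\equiv1\pmod\delta$. Write
\[
V(x)=\E[\xi^2;\xi\le x],\qquad \varepsilon(x)=\E[\xi;\xi>x].
\]

\begin{theorem}[Conditioned Galton-Watson trees]\label{thm:GW}
Assume that
\begin{equation}\label{eq:tail}
x\,\varepsilon(x)=o\big(V(x)^{3/2}\big)\qquad(x\to\infty).
\end{equation}
With $\mu_\xi$ and $\sigma_\xi^2>0$ as in \eqref{eq:GWconst}, $(\beta(\GW_n)-\mu_\xi n)/\sqrt n\xrightarrow{d}\Nor(0,\sigma_\xi^2)$. Moreover,
\[
\sup_{k\in\mathbb Z}\Big|\sigma_\xi\sqrt{2\pi n}\;\P(\beta(\GW_n)=k)-\exp\Big(-\frac{(k-\mu_\xi n)^2}{2\sigma_\xi^2n}\Big)\Big|\to0 .
\]
\end{theorem}

Condition \eqref{eq:tail} holds if $\Var\xi<\infty$, and it holds if $\liminf V(x)/x^{2/3}>0$. With Karamata's theorem, it follows that it holds in every stable domain of attraction of index in $[1,2]$. It requires no regularity of the individual probabilities $p_k$. One might hope that criticality alone suffices. It does not, and \eqref{eq:tail} is the exact borderline.

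\begin{theorem}[Sharpness]\label{thm:sharp}
There is a critical $\xi$ with $x\varepsilon(x)=O(V(x)^{3/2})$ such that, along a subsequence, $(\beta(\GW_n)-\mu_\xi n)/\sqrt n$ converges in law to the mixture $\frac12\Nor(0,\sigma_\xi^2)+\frac12\Nor(a,\sigma_\xi^2)$ for some $a>0$. In particular, no centring and scaling make $\beta(\GW_n)$ asymptotically normal.
\end{theorem}

\emph{Methodology.} We start from the subtree proxy for the MD found in \cite{KO}. For growing trees, its generating function solves a differential equation of the type studied in \cite{BFS}. We analyse the singularity without solving the equation, and then use singularity analysis \cite{FS} and quasi-power arguments \cite{Hw}. For Galton-Watson trees we condition on the degrees, as in \cite{BHJ}, which turns the MD into an occupancy statistic. The exponent $3/2$ comes from the cost of steering a heavy-tailed random walk back to its mean.

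\emph{Other contexts.} The proofs also show that the degree counts of $\GW_n$ are asymptotically normal under \eqref{eq:tail}, and that in Theorem \ref{thm:sharp} even the number of leaves is not. We do not claim that \eqref{eq:tail} is necessary for each individual $\xi$, and we do not treat large deviations for $\GW_n$.

\emph{Organisation of the paper.} Section \ref{s:def} gives the definitions and constants, Section \ref{s:method} the general tools, and Section \ref{s:proofs} the proofs.

\section{Definitions and values of the constants}\label{s:def}

\begin{definition}
A set $R$ of vertices is \emph{resolving} if $v\mapsto(\operatorname{dist}(v,w))_{w\in R}$ is injective, and $\beta(G)$ is the least size of such a set. A \emph{leg} of a vertex is a path from it to a vertex of degree one whose inner vertices have degree two. An \emph{exterior major vertex} has degree at least three and has a leg.
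\end{definition}

\begin{theorem}[\cite{Sl}]\label{thm:slater}
A path has MD one. The MD of any other tree is its number of vertices of degree one minus its number of exterior major vertices.
\end{theorem}

\subsection*{Linear preferential attachment trees}
Put $\alpha=\rho+\chi>0$ and
\[
\phi(v)=(1-\chi v)^{-\rho/\chi}\quad(\phi(v)=e^v\text{ if }\chi=0),\qquad Q(z)=(e^{\rho z}-1)/\rho .
\]
For $u>0$ let $F$ solve
\begin{equation}\label{eq:ODE}
F'=u^{-1}\phi(F)+(1-u^{-1})\,\phi(F-uQ(z))+(u-1)e^{\rho z},\qquad F(0)=0,
\end{equation}
and let $r(u)$ be the first $z>0$ at which $\phi(F(z))$ becomes infinite. Define
\begin{equation}\label{eq:LA}
\Lambda(t)=-\log(\alpha r(e^t)),\qquad
A(t)=\begin{cases}e^{-(\Lambda(t)+t)/\alpha}&\chi=1,\\ 1&\chi=0,\\ e^{\Lambda(t)/\alpha}&\chi=-1.\end{cases}
\end{equation}

\begin{theorem}\label{thm:const}
Let $g(z,x,u)=e^{\rho z}x^{\rho/\alpha}-u^{-1}\big(1-\phi(-uQ(z)x^{-\chi/\alpha})\big)$. Let $g_0(x)$, $g_z(x)$, $g_u(x)$ be the values of $g$, $\partial_zg$, $\partial_ug$ at $((1-x)/\alpha,x,1)$. Then
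\[
c=\int_0^1g_0\dd x,\qquad
\sigma^2=c+c^2-2\int_0^1\Big(g_0(x)^2-g_u(x)+\frac{g_z(x)}\alpha\int_x^1g_0\Big)\dd x .
\]
\end{theorem}

The constant $c$ is the one computed in \cite{KO}.

\subsection*{Random recursive tree}
Here \eqref{eq:ODE} is linear in $e^{(u-1)Q-F}$. Solving it, and differentiating twice at $u=1$, gives the following.

\begin{corollary}
For the random recursive tree, $r(u)$ solves $\int_0^r\big(e^{(u-1)Q(z)}+(u-1)e^{-Q(z)}\big)\dd z=u$. Hence $c\approx0.2637$ and
\[
\sigma^2=c+c^2-2c\,(e-1+e^{1-e})+\tfrac12(e^2-4e+5)\approx0.0904 .
\]
\end{corollary}

\subsection*{Conditioned Galton-Watson trees}
Put
\[
q=\frac{p_0}{1-p_1},\qquad s=1-q,\qquad d=\frac1{1-p_1}\sum_{k\ge2}kp_ks^{k-1},
\]
all three in $(0,1)$. Let $h(0)=2-d$, $h(1)=1-qd$ and $h(k)=s^k$ for $k\ge2$. For bounded $f$ let
\[
\varsigma^2(f)=\Var f(\xi)-\Cov(f(\xi),\xi)^2/\Var\xi,
\]
where the last term is zero if $\Var\xi=\infty$. Define
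\begin{equation}\label{eq:GWconst}
\begin{gathered}
\mu_\xi=2p_0+p_1-1+\sum_{k\ge2}p_ks^k,\qquad \sigma_\xi^2=\sigma_0^2+\varsigma^2(h),\\
\sigma_0^2=\sum_{k\ge2}p_ks^k(1-s^k)-p_0sd^2 .
\end{gathered}
\end{equation}
With $B_k\sim\mathrm{Bin}(k,q)$ we have $\sigma_0^2=\sum_{k\ge2}p_k\Var(\mathbf 1\{B_k=0\}+dB_k)>0$. Since $\sum_{k\ge2}(k-1)p_k=p_0$, we also have
\begin{equation}\label{eq:cov}
\Cov(h(\xi),\xi)=-p_0(2-d)+\sum_{k\ge2}(k-1)p_ks^k<0 .
\end{equation}
For $\xi\sim\mathrm{Poi}(1)$ we get $\mu_\xi\approx0.140769$ and $\sigma_\xi^2\approx0.063748$, in agreement with \cite{MR}.

\section{Method and discussion}\label{s:method}

The letters $C$ and $c_1$ denote positive constants that may change from line to line.

\subsection{A subtree proxy for the metric dimension}
In a rooted tree, a \emph{leaf} is a vertex without children, and a \emph{branching} vertex has at least two children. A \emph{line} is a rooted tree without branching vertices. Let $\ell_v$ be the number of \emph{line children} of $v$, that is, children whose subtrees are lines. Following \cite{KO}, define for a rooted tree or forest
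\[
b(T)=\#\{\text{leaves}\}-\#\{v\text{ branching}:\ell_v\ge1\}.
\]

\begin{lemma}\label{lem:b}
Let $T$ have at least two vertices.
\begin{enumerate}
\item[(a)] $b(T)=1$ if $T$ is a line, and $b(T)=\sum_v(\ell_v-1)^+$ otherwise.
\item[(b)] $\beta(T)-b(T)\in\{0,1\}$. The difference is zero unless the root has exactly one non-line child and at most one line child.
\item[(c)] In a forest, cutting the edges from one vertex to any set of its children changes $b$ by at most $3$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $T$ is not a line, each leaf ends exactly one line hanging from a branching vertex.

(b) If $T$ is a path, then $\beta=b=1$. If the root has at least three children, or two non-line children, then no leg passes through it, and Theorem \ref{thm:slater} gives $\beta=b$. In the remaining case a leg runs through the root to the first branching vertex $w$ of the non-line subtree. This leg contributes $0$ to $b$. It contributes $1$ to $\beta$ if $w$ has another leg, and $0$ otherwise.

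(c) The first count in $b$ can change only at the given vertex. The second can change only there and at its nearest branching proper ancestor.
\end{proof}

\subsection{Conditioned sums}
The next lemma is a version of the classical Fourier method for conditioned sums \cite{Ho,Kol}. We use the inequality
\begin{equation}\label{eq:cos}
1-\cos(x+y)\le2(1-\cos x)+2(1-\cos y).
\end{equation}

\begin{lemma}\label{lem:cond}
For each $n$ let $(H_i,X_i)$ be at most $n$ independent pairs, with $|H_i|\le C$ and $X_i\in\delta\mathbb Z$. Let $\bar H,\bar X$ be the centred sums, $s_n^2=\Var\bar X\to\infty$, and $R(\vartheta)=\sum_i(1-|\E e^{\mathrm i\vartheta X_i}|^2)$. Assume that $(\bar H/\sqrt n,\bar X/s_n)$ converges in law to a centred Gaussian pair $(G_1,G_2)$ with $\Var G_2=1$, and that
\begin{equation}\label{eq:UI}
\lim_{B\to\infty}\limsup_{n\to\infty}\ s_n\int_{B/s_n}^{\pi/\delta}e^{-R(\vartheta)/4}\dd\vartheta=0 .
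\end{equation}
Let $x_n=o(s_n)$ lie in the lattice of $\bar X$. Then $\P(\bar X=x_n)\sim\delta/(\sqrt{2\pi}s_n)$. Given $\bar X=x_n$, the variable $\bar H/\sqrt n$ converges in law to $\Nor(0,\Var G_1-\Cov(G_1,G_2)^2)$.
\end{lemma}

\begin{proof}
By Fourier inversion,
\[
\E[e^{\mathrm it\bar H/\sqrt n};\bar X=x_n]=\frac\delta{2\pi}\int_{-\pi/\delta}^{\pi/\delta}e^{-\mathrm i\vartheta x_n}\E e^{\mathrm it\bar H/\sqrt n+\mathrm i\vartheta\bar X}\dd\vartheta .
\]
Write the squared modulus of each factor of the integrand as an expected cosine and apply \eqref{eq:cos}. This bounds the integrand by $\exp(C^2t^2-R(\vartheta)/4)$. Substitute $\vartheta=w/s_n$. By \eqref{eq:UI}, $s_n$ times the integral tends to $\int\E e^{\mathrm itG_1+\mathrm iwG_2}\dd w$, which gives both claims.
\end{proof}

Suppose that there are $(1+o(1))n$ variables $X_i$, with a common law $\nu_n$ tending pointwise to $(p_k)$. Finitely many atoms of $(p_k)$ generate $\delta\mathbb Z$, so for large $n$
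\begin{equation}\label{eq:R}
R(\vartheta)\ge c_1n\vartheta^2\qquad(|\vartheta|\le\pi/\delta).
\end{equation}

\begin{lemma}\label{lem:iid}
In this situation assume that $\Var\xi=\infty$, that the means of $\nu_n$ are bounded, and that $\sum_kk^3\nu_n(k)=O(\sqrt n\,v_n)$, where $v_n<\infty$ is the variance of $\nu_n$. Let $H_i=f(X_i)$ with $f$ bounded. Then Lemma \ref{lem:cond} applies, with $\Var G_1=\Var f(\xi)$ and $\Cov(G_1,G_2)=0$.
\end{lemma}

\begin{proof}
By Fatou's lemma $v_n\to\infty$. The Lyapunov ratio of $\bar X$ and the correlation term $\Cov(\bar H/\sqrt n,\bar X/s_n)$ are both $O(v_n^{-1/2})$. This gives the Gaussian limit.

By Taylor's formula there is $\kappa>0$ with $R(\vartheta)\ge c_1s_n^2\vartheta^2$ for $|\vartheta|\le\kappa/\sqrt n$. This handles that part of \eqref{eq:UI}. For $l\ge1$ let $\vartheta_l$ minimise $R$ on $J_l=[l\kappa/\sqrt n,(l+1)\kappa/\sqrt n]\cap[0,\pi/\delta]$. For $\vartheta\in J_l$, \eqref{eq:cos} gives $R(\vartheta-\vartheta_l)\le4R(\vartheta)$. Hence $R(\vartheta)\ge\frac12R(\vartheta_l)+c_1s_n^2(\vartheta-\vartheta_l)^2$, and
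\[
s_n\int_{J_l}e^{-R/4}\dd\vartheta\le Ce^{-R(\vartheta_l)/8}.
\]
By \eqref{eq:R}, $R(\vartheta_l)\ge c_1l^2$. For fixed $l$, Fatou's lemma and $\Var\xi=\infty$ give $R(\vartheta_l)\to\infty$. So the sum over $l\ge1$ tends to zero.
\end{proof}

\subsection{From the degrees to the metric dimension}
Let $N_k$ be the number of vertices of $\GW_n$ with $k$ children, and put $\bar N_k=N_k-np_k$.

\begin{lemma}\label{lem:occ}
Let $\xi$ be any critical offspring variable. Suppose that, along some sequence of $n$, the variable $n^{-1/2}\sum_kf(k)\bar N_k$ converges in law to a limit $\zeta_f$ for every bounded $f$. Then along this sequence $(\beta(\GW_n)-\mu_\xi n)/\sqrt n$ converges in law to the sum of $\zeta_h$ and an independent $\Nor(0,\sigma_0^2)$ variable.
\end{lemma}

\begin{proof}
Given $(N_k)$, the tree is uniform among the plane trees with these counts. Suppress the vertices with one child. This preserves $b$ and uniformity, because every reduced tree has the same number of preimages.

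Let $d_1,\dots,d_m$ be the outdegrees of the $m=n-N_0-N_1$ branching vertices. Label these vertices uniformly at random so that vertex $i$ has $d_i$ ordered slots for children. Of the $n-1-N_1$ slots, $N_0$ hold leaves. Fix this set of slots, and let vertex $i$ have $e_i$ other slots. There are $(m-1)!/\prod e_i!$ rooted trees on $\{1,\dots,m\}$ with outdegrees $e_i$. So the other slots can be filled in $(m-1)!$ ways, whichever set was fixed. The leaf slots therefore form a \emph{uniform} subset of size $N_0$, and
\[
b(\GW_n)=2N_0+N_1-n+Z,
\]
where $Z$ counts the branching vertices with no leaf slot.

We have $N_k/n\to p_k$ in probability, $\sum kN_k=n-1$ and $\sum kp_k=1$. Hence $\sum(k+1)|N_k/n-p_k|\to0$ in probability. Fix a deterministic sequence of counts with this property, so that $\max d_i=o(n)$. Let $\hat q=1-\hat s=N_0/(n-1-N_1)$. The numbers of leaf slots are distributed as independent variables $X_i\sim\mathrm{Bin}(d_i,\hat q)$ conditioned on $\bar X=0$.

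Apply Lemma \ref{lem:cond} with span one and $H_i=\mathbf 1\{X_i=0\}$. Lyapunov's condition holds since $\sum d_i^{3/2}=o(n^{3/2})$, and \eqref{eq:UI} holds since $R(\vartheta)\ge c_1n\vartheta^2$. Further,
\[
\frac{s_n^2}n\to p_0s,\qquad\frac{\Cov(\bar H,\bar X)}n\to-p_0sd,\qquad\frac{\Var\bar H}n\to\sum_{k\ge2}p_ks^k(1-s^k).
\]
So, given the counts, $(Z-\sum_{k\ge2}N_k\hat s^k)/\sqrt n\to\Nor(0,\sigma_0^2)$.

Finally, $\hat q-q=(\bar N_0+q\bar N_1+q)/(n-1-N_1)$. The mean value theorem gives
\[
\sum_{k\ge2}N_k(\hat s^k-s^k)=-d(\bar N_0+q\bar N_1)+o_p(\sqrt n).
\]
Thus $b(\GW_n)-\mu_\xi n=\sum_kh(k)\bar N_k+(Z-\sum_{k\ge2}N_k\hat s^k)+o_p(\sqrt n)$. Lemma \ref{lem:b}(b) finishes the proof.
\end{proof}

\section{Proofs}\label{s:proofs}

\subsection{Metric dimension of conditioned Galton-Watson trees}
Let $\xi_1,\xi_2,\dots$ be independent copies of $\xi$, with partial sums $S_n$. By the cycle lemma \cite{J12}, the depth-first outdegree sequence of $\GW_n$ can be realised as a cyclic shift of $(\xi_1,\dots,\xi_n)$ conditioned on $S_n=n-1$.

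Put $V_n=V(\sqrt n)$ and $W(y)=V(y)+y\varepsilon(y)=\E[\xi\min(\xi,y)]$. The function $W$ is continuous and nondecreasing, and $W(y)/y$ decreases to zero.

\begin{lemma}\label{lem:steer}
If $\Var\xi=\infty$ and \eqref{eq:tail} holds, then $\P(|S_n-n|\le64\sqrt n)\ge e^{-o(V_n)}$.
\end{lemma}

\begin{proof}
For a large integer $t$ define $y=y(t)$ by $t=512y^2/W(y)$. We first show that
\begin{equation}\label{eq:block}
\P(|S_t-t-x|\le64y)\ge e^{-CW(y)/V(y)}\qquad\text{for all }|x|\le256y .
\end{equation}
Abbreviate $V=V(y)$ and $W=W(y)$. Given $\xi\le y$, the variable $\xi$ has variance $v\sim V$ and mean $\mu$, where $1-\mu\sim\varepsilon(y)$. Multiply this conditional law by
\[
1+\lambda(k-\mu),\qquad \lambda=(1-\mu+x/t)/v .
\]
Since $|x|/t\le W/(2y)$, for large $y$ we have $\lambda y\ge-V/(2v)\ge-1$ and $|\lambda|\le2W/(yV)=o(1)$. So the result is a probability law. Its mean is $1+x/t$, and its second moment is at most $(1+|\lambda|y)(1+o(1))V\le4W$. By Chebyshev's inequality, under this law the event in \eqref{eq:block} has probability at least $1-4tW/(64y)^2=1/2$.

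The density of the new law with respect to $(p_k)$ has second moment
\[
\frac{1+\lambda^2v}{\P(\xi\le y)}\le\exp\Big(\frac{CW^2}{y^2V}\Big).
\]
Now \eqref{eq:block} follows from the Cauchy--Schwarz inequality and $W\ge V$.

Note that $y(t)$ and $y(t)/\sqrt t$ are nondecreasing, that $y(t)/t$ is nonincreasing, and that $y(n)/\sqrt n\to\infty$. Let $n_0=n$ and $n_j=\lceil n_{j-1}/2\rceil$. Let $J$ be the first index with $y(n_J)\le\sqrt n$. Split time into blocks of lengths $t_j=n_{j-1}-n_j$ for $1\le j\le J$, and $t_{J+1}=n_J$. Put $y_j=y(t_j)$. Then $y_{j+1}\ge y_j/4$, so by \eqref{eq:block} each block can correct the error left by the previous one. Hence
\[
\P(|S_n-n|\le64\sqrt n)\ge\exp\Big(-C\sum_jW(y_j)/V(y_j)\Big).
\]

We have $\sqrt n/4\le y_j\le C2^{-j/2}y(n)$. Also $y(n)^2/n\le W(y(n))\le W(\sqrt n)y(n)/\sqrt n$, so $y(n)\le\sqrt n\,W(\sqrt n)$. Therefore
\[
W(y_j)\le4W(\sqrt n)y_j/\sqrt n\le C2^{-j/2}W(\sqrt n)^2 .
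\]
By \eqref{eq:tail}, $W^{2/3}=o(V)$. So the sum in the exponent is $O(\sum_jW(y_j)^{1/3})=O(W(\sqrt n)^{2/3})=o(V_n)$.
\end{proof}

\begin{proposition}\label{prop:deg}
Under \eqref{eq:tail}, $\P(S_n=n-1)=e^{-o(n)}$, and $n^{-1/2}\sum_kf(k)\bar N_k\xrightarrow{d}\Nor(0,\varsigma^2(f))$ for every bounded $f$.
\end{proposition}

\begin{proof}
If $\Var\xi<\infty$, this follows from Lemma \ref{lem:cond} and \eqref{eq:R}. So let $\Var\xi=\infty$.

Call a step \emph{large} if it exceeds $\sqrt n$. Let $\mathcal G$ record the positions and values of the large steps, and let $m$ be the number of small steps. The events $\{S_n=n-1\}$ and $\{|S_n-n|\le64\sqrt n\}$ both force $m\ge n-2\sqrt n$, and we work on this event. Given $\mathcal G$, the small steps are independent with a common law $\nu$. The event $S_n=n-1$ says that their centred sum equals a $\mathcal G$-measurable number $D$.

For $|\theta|\le n^{-1/2}$ let $\nu_\theta(k)\propto e^{\theta k}\nu(k)$. Its density with respect to $\nu$ lies in $[e^{-1},e]$, so its variance is of order $V_n$. Thus the log-moment generating function $\psi$ of a centred small step satisfies $\psi''\asymp V_n$ in this range. These laws satisfy the assumptions of Lemma \ref{lem:iid}. The lemma applies to arbitrary sequences, so its conclusions are uniform in $m$ and $\theta$. Writing $\P_\theta$ for the tilted law,
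\begin{equation}\label{eq:tilt}
\P(S_n=n-1\mid\mathcal G)=e^{m\psi(\theta)-\theta D}\,\P_\theta(S_n=n-1\mid\mathcal G).
\end{equation}

Fix a small $\eta>0$. If $|D|>\eta\sqrt n\,V_n$, take $\theta$ to be a small multiple of $\eta/\sqrt n$ with the sign of $D$. By \eqref{eq:R}, the last factor in \eqref{eq:tilt} is $O(n^{-1/2})$. Together with Chernoff's bound this gives
\begin{equation}\label{eq:up}
\P(S_n=n-1\mid\mathcal G)\le Cn^{-1/2}e^{-c_1\eta^2V_n},\qquad
\P(|S_n-n|\le64\sqrt n\mid\mathcal G)\le e^{-c_1\eta^2V_n}.
\end{equation}
If $|D|\le\eta\sqrt n\,V_n$, choose $\theta$ with $m\psi'(\theta)=D$. Then $|\theta|\le C\eta/\sqrt n$, and Lemma \ref{lem:iid} gives
\begin{equation}\label{eq:low}
\P(S_n=n-1\mid\mathcal G)\ge c_1(nV_n)^{-1/2}e^{-C\eta^2V_n}.
\end{equation}
By Lemma \ref{lem:steer} and the second bound in \eqref{eq:up}, this second case has probability at least $e^{-o(V_n)}$. As $\eta$ is arbitrary, \eqref{eq:low} yields
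\begin{equation}\label{eq:un}
\P(S_n=n-1)\ge n^{-1/2}e^{-o(V_n)} .
\end{equation}
Since $V_n\le\sqrt n$, this proves the first claim.

Now condition on $S_n=n-1$. By \eqref{eq:un} and the first bound in \eqref{eq:up}, $D=o_p(\sqrt n\,V_n)$. So the solution of $m\psi'(\theta)=D$ satisfies $\theta=o_p(n^{-1/2})$. Tilting does not change the conditional law of the small steps. By Lemma \ref{lem:iid}, the sum of $f(\xi_i)-\nu_\theta(f)$ over the small steps, divided by $\sqrt n$, tends to $\Nor(0,\Var f(\xi))$. The centring is correct, because
\[
\nu_\theta(f)-\E f(\xi)=O(|\theta|+\P(\xi>\sqrt n))=o_p(n^{-1/2}).
\]
Before conditioning, the number of large steps is binomial with mean $o(\sqrt n)$. For each $\eta>0$ it exceeds $\eta\sqrt n$ with probability at most $e^{-\sqrt n}$ when $n$ is large. By \eqref{eq:un} it is $o_p(\sqrt n)$ after conditioning as well.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:GW}]
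The CLT follows from Proposition \ref{prop:deg} and Lemma \ref{lem:occ}. For the local theorem we extract a Bernoulli part, an idea also used in \cite{DM}.

Fix $k\ge2$ with $p_k>0$. Let $t_1$ be the complete $k$-ary tree of height two. Let $t_2$ be a $k$-ary tree whose $k+1$ internal vertices lie on one path from the root. The two trees have the same degree counts, hence the same probability. The fringe subtrees of $\GW_n$ equal to $t_1$ or $t_2$ are disjoint. Given everything else, their types are independent fair coins. If there are at least two such subtrees, changing one from $t_1$ to $t_2$ creates exactly one more exterior major vertex, and so lowers $\beta$ by one.

Cut $(\xi_1,\dots,\xi_n)$ into blocks of length $|t_1|$. With probability $1-e^{-c_1n}$, linearly many blocks spell the outdegree sequence of $t_1$. Such a bound survives the conditioning, by Proposition \ref{prop:deg}, and the cyclic shift destroys at most one block. Hence
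\[
|\E e^{\mathrm i\vartheta\beta(\GW_n)}|\le|\cos(\vartheta/2)|^{c_1n}+e^{-c_1n}.
\]
Fourier inversion, the CLT and dominated convergence give the local theorem.
\end{proof}

\subsection{Sharpness of the tail condition}
In the following example the degrees can be made to add up in two equally likely ways, with or without one very large vertex.

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
\emph{The law.} Put $\epsilon_j=8^{-j^2}$, $U_j=8^{(j+2)!}$, $L_j=\epsilon_j^{1/3}U_j^{2/3}$ and $M_j=\epsilon_jU_j$. For $j\ge1$ let
\[
p_k=\epsilon_j^{2/3}k^{-7/3}\quad(2U_{j-1}<k<L_j),\qquad p_{L_j}=\frac{\epsilon_j}{2L_j},\qquad p_{M_j}=\frac{\epsilon_j}{M_j},
\]
and let $p_k=0$ for all other $k\ge2$. Then $\sum_{k\ge2}kp_k<1$. Set $p_1=1-\sum_{k\ge2}kp_k$ and $p_0=\sum_{k\ge2}(k-1)p_k$. This law is critical and has infinite variance. Both $1/\epsilon_j$ and $U_{j-1}$ are $U_j^{o(1)}$.

Let $j$ be large. For $M_{j-1}\le x<L_j$ we have $x\varepsilon(x)\le C(\epsilon_jx+(\epsilon_jx)^{2/3})$ and $V(x)\ge c_1(\epsilon_jx)^{2/3}$. (For the latter, use the atom at $M_{j-1}$ if $x<4U_{j-1}$, and the atoms in $(x/2,x]$ otherwise.) For $L_j\le x<M_j$ we have $x\varepsilon(x)\le2\epsilon_j^2U_j$ and $V(x)\ge\frac12(\epsilon_j^2U_j)^{2/3}$. Hence $x\varepsilon(x)=O(V(x)^{3/2})$.

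\emph{Two tilts.} Let $j\to\infty$ and drop it from the notation. Put $K=M/L=\epsilon^{2/3}U^{1/3}$ and $\bar\epsilon=\E[\xi-1;\xi\ge L]\sim\frac32\epsilon$. Let $\psi(\theta)=\log\E[e^{\theta(\xi-1)};\xi\le L]$, and let $\nu_\theta$ be the corresponding tilted law on $[0,L]$. Then
\[
e^{\psi(\theta)}=1-\P(\xi>L)-\theta\bar\epsilon+p_L(e^{\theta(L-1)}-1)+\E[e^{\theta(\xi-1)}-1-\theta(\xi-1);\xi<L].
\]
Here $\P(\xi>L)=O(1/U)$ and $Up_L=K/2$. Let $c_0=\int_0^\infty(e^{-x}-1+x)x^{-7/3}\dd x$. Comparing sums with integrals gives, locally uniformly in $\lambda,\tau>0$,
\begin{align}
U\big(\psi(\theta)+\theta\bar\epsilon\big)/K&\to c_0\lambda^{4/3}-\tfrac12&&\text{for }\theta=-\lambda/\sqrt U,\label{eq:neg}\\
U\psi(\theta)/K&\to\tfrac12(e^\tau-1)-\tfrac32\tau&&\text{for }\theta=\tau/L.\label{eq:pos}
\end{align}
By convexity, these limits may be differentiated in $\lambda$ and $\tau$.

Lemma \ref{lem:cond} applies to $n\asymp U$ steps of either law, with $\Var G_1=\Var f(\xi)$ and zero covariance. For $\theta=-\lambda/\sqrt U$, the variance is of order $K$ and the third moment is of order $\sqrt UK$, so Lemma \ref{lem:iid} applies.

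For $\theta=\tau/L$, the variance is of order $\epsilon L$, so $s_n^2\asymp ML$ and $L=o(s_n)$. This gives Lindeberg's condition, and $R(\vartheta)\ge c_1s_n^2\vartheta^2$ for $\vartheta\le1/L$. For $1/L\le\vartheta\le U^{-2/5}$, the atoms at $0$ and in $[1/(2\vartheta),1/\vartheta)$ give $R(\vartheta)\ge c_1U\epsilon^{2/3}L^{-4/3}=U^{1/9-o(1)}$. For larger $\vartheta$, \eqref{eq:R} gives $R(\vartheta)\ge c_1U^{1/5}$. So \eqref{eq:UI} holds.

\emph{Two phases.} Define $\lambda_*>0$ by $c_0\lambda_*^{4/3}=\frac92(\log3-1)$. Consider the integers $n$ for which the equation $\psi'(\theta)=-M/(n-1)$ is solved by $\theta_1=-\lambda/\sqrt U$ with $\lambda\in[\lambda_*/2,2\lambda_*]$. By \eqref{eq:neg},
\[
\psi'(\theta_1)=-\bar\epsilon-(\tfrac43c_0\lambda^{1/3}+o(1))K/\sqrt U .
\]
So these integers form an interval of length $U^{5/6+o(1)}$ on which $n\sim\frac23U$, and $\lambda$ changes by $o(1)$ from one integer to the next. By \eqref{eq:pos}, the equation $\psi'(\theta)=-1/n$ is solved by $\theta_0=(\log3+o(1))/L$.

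Let $\pi_i(n)$ be the probability that $S_n=n-1$ and exactly $i$ steps equal $M$. Since $n<U$, all other steps are then at most $L$. For every $\theta$,
\[
\pi_i(n)=\binom nip_M^i\,e^{(n-i)\psi(\theta)+\theta(1+i(M-1))}\,\P_\theta\big(S_{n-i}=n-1-iM\big).
\]
For $i\in\{0,1\}$ and $\theta=\theta_i$, the last factor is $U^{-O(1)}$ by Lemma \ref{lem:cond}. Since $\log U=o(K)$, we obtain
\[
\log\pi_0=-\tfrac23K\big(\tfrac32\log3-1+o(1)\big),\qquad
\log\pi_1=-\tfrac23K\big(\tfrac12+\tfrac13c_0\lambda^{4/3}+o(1)\big).
\]
Taking $\theta=\theta_1$ for $i\ge2$, and noting that $\theta_1M=-U^{1/2-o(1)}$, gives $\sum_{i\ge2}\pi_i=o(\pi_1)$.

For bounded $f$, dominated convergence gives
\[
\nu_{\theta_i}(f)-\E f(\xi)=\theta_i\big(\Cov(f(\xi),\xi)+o(1)\big)+O(1/U).
\]
By Lemma \ref{lem:cond}, in phase $i\in\{0,1\}$ the variable $n^{-1/2}\sum_kf(k)\bar N_k$ is therefore asymptotically normal with variance $\Var f(\xi)$. Its asymptotic mean is $0$ in phase $0$, and $-\sqrt{2/3}\,\lambda\Cov(f(\xi),\xi)$ in phase $1$.

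In particular $N_1/n\to p_1$ in each phase. By exchangeability, $p_1\pi_i(n)/\pi_i(n+1)$ is the mean of $N_1/(n+1)$ in phase $i$ at size $n+1$. So $\pi_i(n+1)/\pi_i(n)\to1$ uniformly. The ratio $\pi_1/\pi_0$ tends to $\infty$ at one end of our interval and to $0$ at the other. We can therefore choose $n=n(j)$ with $\pi_1/\pi_0\to1$, and then $\lambda\to\lambda_*$.

Lemma \ref{lem:occ} now gives the stated mixture, with $a=-\sqrt{2/3}\,\lambda_*\Cov(h(\xi),\xi)$. This is positive by \eqref{eq:cov}. The characteristic function of the mixture has zeros, so the mixture is not normal. The last claim follows from the convergence of types theorem.
\end{proof}

\subsection{Metric dimension of linear preferential attachment trees}
The total weight of $\T_n$ is $w_n=\alpha n-\chi$. An increasing tree with $n$ vertices and outdegrees $d_v$ has probability $\prod_v\phi^{(d_v)}(0)/(w_1\cdots w_{n-1})$, and
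\begin{equation}\label{eq:norm}
w_1\cdots w_{n-1}/(n-1)!=[z^{n-1}](1-\alpha z)^{-\rho/\alpha}.
\end{equation}

Call a vertex \emph{idle} if giving it a new child leaves $b$ unchanged. In a line all vertices are idle. In any other tree, Lemma \ref{lem:b}(a) shows that $v$ is idle in exactly two cases:
\begin{itemize}
\item $\ell_v=0$, which includes the leaves;
\item $v$ lies on a line hanging from a vertex $w$ with $\ell_w\ge2$.
\end{itemize}
A new child of any other vertex raises $b$ by one. Let $b_n=b(\T_n)$, and let $a_n$ be the total weight of the idle vertices of $\T_n$. Then
\begin{equation}\label{eq:drift}
b_{n+1}-b_n\in\{0,1\},\qquad\E[b_{n+1}-b_n\mid\T_1,\dots,\T_n]=1-a_n/w_n .
\end{equation}
We track $a_n$ only for the law of the iterated logarithm. For $y$ near $1$ let
\[
F(z;u,y)=\sum_{n\ge1}\frac{w_1\cdots w_{n-1}}{n!}\,\E[u^{b_n}y^{a_n}]\,z^n .
\]
Lines contribute $u\tilde Q$ to $F$, where $\tilde Q=y^{\rho-\alpha}Q(y^\alpha z)$. Let $Y=F-u\tilde Q$. Splitting according to whether the root has no line child, one, or at least two gives
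\begin{equation}\label{eq:Y}
Y'=y^\rho\big(\phi(y^\chi Y)-1\big)+y^\rho Q\,\big(\phi'(Y)-\rho\big)+\frac{\phi(Y+u\tilde Q)-\phi(Y)-u\tilde Q\phi'(Y)}u .
\end{equation}
For $y=1$ this is \eqref{eq:ODE}, and its right side is a power series in $(z,Y,u)$ with nonnegative coefficients.

\begin{proposition}\label{prop:GF}
Let $u_0>0$ and $r_0=r(u_0)$.
\begin{enumerate}
\item[(a)] There are $\gamma>0$ and nonvanishing analytic functions $r(u,y)$, $B(u,y)$ on a complex neighbourhood of $(u_0,1)$ such that, uniformly there,
\[
\E[u^{b_n}y^{a_n}]=B(u,y)\,(\alpha r(u,y))^{-n}\big(1+O(n^{-\gamma})\big).
\]
For real $u=e^t$ we have $r(u,1)=r(u)$ and $B(u,1)=A(t)$.
\item[(b)] If $|u_1|=u_0$ and $u_1\ne u_0$, then for some $\eta>0$ we have $|\E u^{b_n}|=O((\alpha r_0+\eta)^{-n})$, uniformly for $u$ near $u_1$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: the real solution.} Let $(u,y)=(u_0,1)$. Since $0\le b_n\le n$, the series $F$ has a finite positive radius of convergence. By \eqref{eq:ODE}, $\phi(F)$ is finite on the positive axis below this radius, since otherwise $F'$ would blow up. If $\phi(F)$ stayed bounded up to the radius, \eqref{eq:Y} would continue $F$ analytically beyond it, contradicting Pringsheim's theorem. So the radius is $r_0$.

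\emph{Step 2: the singular point.} Change variables to $x=\phi(F)^{-\alpha/\rho}$. That is, $F=(1-x^{\chi/\alpha})/\chi$, or $F=-\log x$ if $\chi=0$. The equation becomes
\[
x'=-\alpha H(z,x),
\]
where $H$ is $x^{\rho/\alpha}$ times the expression for $F'$ given by \eqref{eq:Y}. We claim that $H$ is an analytic function of $(z,x^{1/\alpha},x^{\rho/\alpha},u,y)$ near $(r_0,0,0,u_0,1)$. Let $H_0(z)$ denote its value at $x=0$.
\begin{itemize}
\item If $\chi=1$, then $Y=1-x^{1/\alpha}-u\tilde Q$ stays away from the singularity $1$ of $\phi$, and $x^{\rho/\alpha}\phi(F)=1$. Here $H_0=1/u$.
\item If $\chi=0$, then $x\phi(Y)=x\phi'(Y)=e^{-u\tilde Q}$. At $y=1$, $H_0=e^{-uQ}+(1-e^{-uQ})/u$.
\item If $\chi=-1$, then $F'$ is a polynomial of degree at most $\rho$ in $x^{-1/\alpha}$. At $y=1$, $H_0=1$.
\end{itemize}
This proves the claim, and shows that $H_0(r_0)>0$ at $(u_0,1)$.

We now treat $z$ as a function of $x$. For $(\zeta,u,y)$ near $(r_0,u_0,1)$, and for $x$ in a small disc slit along the negative axis, consider
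\[
Z(x;\zeta)=\zeta-\int_0^x\frac{\dd x'}{\alpha H(Z(x';\zeta),x')},
\]
integrating along the segment. The right side is a contraction in the supremum norm. So there is a unique solution close to $\zeta$, and it is analytic in $(x,\zeta,u,y)$. With $\gamma=\min(1,1/\alpha,\rho/\alpha)$,
\begin{equation}\label{eq:Z}
Z(x;\zeta)=\zeta-\frac x{\alpha H_0(\zeta)}\big(1+O(|x|^\gamma)\big),\qquad\partial_\zeta Z=1+O(|x|).
\end{equation}
At $(u_0,1)$, Step 1 and uniqueness show that $Z(\cdot\,;r_0)$ is the inverse of the true solution $x(z)$ for real $z$ just below $r_0$.

Fix a small $\kappa>0$ and put $z_0=r_0-\frac34\kappa$. The true value $x(z_0)$ is analytic in $(u,y)$. By the implicit function theorem, the equation $Z(x(z_0);r)=z_0$ defines an analytic function $r=r(u,y)$ with $r(u_0,1)=r_0$. Let
\[
\Omega=\{z:0<|z-r|<\kappa,\ |\arg(1-z/r)|<3\pi/4\}.
\]
For $z\in\Omega$ put $x_1=\alpha H_0(r)(r-z)$. If $(u,y)$ is close to $(u_0,1)$, then $|\arg x_1|<4\pi/5$, so the disc $|x-x_1|\le|x_1|/2$ avoids the slit. By \eqref{eq:Z} and Rouch\'e's theorem, $Z(x;r)=z$ has exactly one root in this disc. The root is analytic in $z$, solves the differential equation, and equals the true solution at $z_0$. It is $x_1(1+O(|x_1|^\gamma))$. Hence on $\Omega$, uniformly in $(u,y)$ and with $H_0=H_0(r)$,
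\begin{equation}\label{eq:sing}
F'=x^{-\rho/\alpha}H=H_0\,(\alpha H_0r)^{-\rho/\alpha}(1-z/r)^{-\rho/\alpha}\big(1+O(|1-z/r|^\gamma)\big).
\end{equation}

\emph{Step 3: the rest of the circle.} Let $y=1$, $|\omega|=1$ and $|u_1|=u_0$, with $(\omega,u_1)\ne(1,u_0)$. Binary trees show that $z^3u$, $z^4u$ and $z^7u^2$ have positive coefficients in $Y$. The differences of these exponents generate $\mathbb Z^2$, so $|Y(\omega z_0;u_1)|<Y(z_0;u_0)$.

Let $\tilde Y$ be the real solution of \eqref{eq:Y} at $(u_0,1)$ whose value at $z_0$ lies between these two numbers, slightly below the larger one. It corresponds to $Z(\cdot\,;\zeta)$ for some $\zeta>r_0$, because $\partial_xZ<0<\partial_\zeta Z$. So $\tilde Y$ is regular on all of $[z_0,r_0]$.

The right side of \eqref{eq:Y} has nonnegative coefficients, so the comparison principle gives $|Y(\omega t;u_1)|\le\tilde Y(t)$ for $z_0\le t<r_0$. Along this ray the solution therefore stays in a compact subset of the domain where \eqref{eq:Y} is holomorphic. It follows that $F$ extends analytically to a neighbourhood of $(\omega r_0,u_1,1)$, in all three variables.

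\emph{Step 4: coefficients.} If $u_1\ne u_0$, Step 3 covers the whole circle $|z|=r_0$. Cauchy's estimate and \eqref{eq:norm} then give (b).

For $(u,y)$ near $(u_0,1)$, Step 3 and compactness make $F'$ analytic and bounded on a set $\{|z|<r_0+\eta,\ |z-r_0|>\kappa/2\}$. For small $\eta$ this set meets $\Omega$ in a connected set containing $z_0$, so the two continuations agree. Thus \eqref{eq:sing} holds uniformly on a domain $\{rz:z\in\Delta\}$, where $\Delta=\{z\ne1:|z|<1+\eta',\ |\arg(1-z)|<3\pi/4\}$.

The transfer theorem \cite[Theorem VI.3]{FS} says that a function analytic in $\Delta$ and bounded there by $|1-z|^{-a}$ has coefficients $O(n^{a-1})$, with a constant depending only on $\Delta$ and $a$. Apply it to the error term in \eqref{eq:sing} and divide by \eqref{eq:norm}. This gives (a), with $B=(\alpha H_0r)^{\chi/\alpha}$. For real $u$, the number $r(u,1)$ is real and is the radius of convergence of $F$, so it equals $r(u)$. The values of $H_0$ listed above give $B(e^t,1)=A(t)$.
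\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:PA}(i) and (ii)]
By Proposition \ref{prop:GF}(a), $\Lambda$ and $A$ are analytic. In a complex neighbourhood of any compact real interval,
\begin{equation}\label{eq:QP}
\E e^{tb_n}=A(t)e^{n\Lambda(t)}(1+o(1))\quad\text{uniformly}.
\end{equation}
By part (b) and compactness, for $t$ in a compact real set and $\vartheta_0>0$,
\begin{equation}\label{eq:aper}
|\E e^{(t+\mathrm i\vartheta)b_n}|\le Ce^{-c_1n}\,\E e^{tb_n}\qquad(\vartheta_0\le|\vartheta|\le\pi).
\end{equation}

\emph{Strict convexity.} Under the law tilted by $e^{tb_n}$, the variance of $b_n$ is $n\Lambda''(t)+O(1)$, by \eqref{eq:QP} and Cauchy's estimates. If $\Lambda''(t)=0$, the tilted characteristic function would have modulus at least $1-C\vartheta^2$. This contradicts \eqref{eq:aper}, so $\Lambda''>0$.

\emph{The range of $\Lambda'$.} We have $0\le b_n\le x_*n+1$. For $\chi=-1$, this is because there are at most $w_n/m$ leaves and $(\ell_v-1)^+\le(1-1/m)\ell_v$. Hence $\Lambda'(\mathbb R)\subseteq(0,x_*)$.

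Conversely, take a complete $m$-ary tree (binary if $\chi\ge0$) of growing height, and replace each leaf by a fixed tree. Let $T$ be the result, $n$ its size, and $T_v$ its subtree at $v$. It has bounded degrees and $\sum_v\log|T_v|=O(n)$. As a plane tree it has $n!/\prod_v|T_v|$ increasing labellings, so $\T_n$ has this shape with probability at least $e^{-Cn}$. Thus $\Lambda(t)\ge tx-C$ for all $t$, where $x=\lim b(T)/n$. If the fixed tree is a long line, $x$ is close to $0$. If it is a large star ($\chi\ge0$), $x$ is close to $1$. If it is a single vertex ($\chi=-1$), $x=(1-1/m)^2$. So $\Lambda'(\mathbb R)=(0,x_*)$.

\emph{The root.} By Lemma \ref{lem:b}(b) and $\phi''(0)=\rho\alpha$, the contribution to $F'(z;u,1)$ of the trees with $\beta\ne b$ is bounded coefficientwise by $(\rho+\rho\alpha Q)F$. The function $Q$ is entire, and $[z^n]F=O(n^{\rho/\alpha-2}r(u)^{-n})$. Therefore, locally uniformly in real $t$,
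\begin{equation}\label{eq:root}
\E[e^{tb_n};\beta(\T_n)\ne b_n]=O(n^{-1}e^{n\Lambda(t)}).
\end{equation}

\emph{Part (i).} Let $\Lambda'(t)=k/n$, and write
\[
\P(b_n=k)=\frac1{2\pi}\int_{-\pi}^\pi e^{-(t+\mathrm i\vartheta)k}\,\E e^{(t+\mathrm i\vartheta)b_n}\dd\vartheta .
\]
By \eqref{eq:aper}, the range $|\vartheta|\ge\vartheta_0$ is negligible. By \eqref{eq:QP}, on the remaining range the integrand is
\[
A(t+\mathrm i\vartheta)\exp\big(-nI(k/n)-\tfrac12n\Lambda''(t)\vartheta^2+O(n|\vartheta|^3)\big)(1+o(1)).
\]
Integrating gives (i) for $b_n$. By \eqref{eq:root}, replacing $b_n$ by $\beta(\T_n)$ changes the probability by $O(n^{-1}e^{-nI(k/n)})$, which is negligible.

\emph{Part (ii).} Near $t=0$ we have $\log\E e^{tb_n}=n\Lambda(t)+E_n(t)$, where $E_n$ is analytic, uniformly bounded and zero at $0$. This gives the mean and variance of $b_n$. It also gives, for $|w|\le c_1\sqrt n$,
\[
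\big|\E e^{\mathrm iw(b_n-cn)/(\sigma\sqrt n)}-e^{-w^2/2}\big|\le Cn^{-1/2}(|w|+|w|^3)e^{-w^2/4}.
\]
Esseen's smoothing inequality yields the rate $O(n^{-1/2})$. By \eqref{eq:root}, $\beta(\T_n)-b_n$ is the indicator of an event of probability $O(1/n)$. So all three statements carry over to $\beta(\T_n)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:const}]
For $y=1$, \eqref{eq:ODE} gives $H=1+(u-1)g$. So for $u$ near $1$ the inverse of $x(z)$ satisfies
\[
\alpha z(x)=\int_x^1\frac{\dd x'}{1+(u-1)g(z(x'),x',u)},\qquad z(0)=r(u).
\]
The function $g$ is analytic in $(z,u)$ near the curve $z=(1-x)/\alpha$, $u=1$, uniformly in $x\in[0,1]$. To first order, $\alpha z(x)=1-x-(u-1)\int_x^1g_0$. Substituting this back gives
\[
\alpha r(u)=1-(u-1)\int_0^1g_0+(u-1)^2\int_0^1\Big(g_0^2-g_u+\frac{g_z}\alpha\int_x^1g_0\Big)\dd x+O(|u-1|^3).
\]
Put $u=e^t$ and expand $\Lambda=-\log(\alpha r)$ to second order in $t$.
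\end{proof}

\subsection{The law of the iterated logarithm}
We use standard encodings of the growth process by independent choices.

\begin{lemma}\label{lem:code}
The sequence $(\T_n)$ can be built from independent variables $\omega_2,\omega_3,\dots$ so that $\T_n$ depends only on $\omega_2,\dots,\omega_n$, and changing one variable changes $b_n$ by at most $18$.
\end{lemma}

\begin{proof}
Let $\chi\ge0$. Vertex $k+1$ attaches to $i$ with probability $\rho/w_k$ for each $i\le k$. It copies the parent of $i$ with probability $\chi/w_k$ for each $2\le i\le k$. Changing one choice moves a set of siblings, with their subtrees, to another parent. By Lemma \ref{lem:b}(c), $b_n$ changes by at most $6$.

Let $\chi=-1$. Give each vertex $m$ slots, and number the free slots of $\T_k$ by $1,\dots,w_k$. Vertex $k+1$ occupies a uniformly chosen slot $\omega_{k+1}$. Its own first slot inherits that number, and its other slots get the numbers $w_k+1,\dots,w_{k+1}$. The vertices that chose a given number form a descending chain, which hangs from the vertex that created the number. Changing one choice moves one vertex between two chains, so at most three vertices change parent. Apply Lemma \ref{lem:b}(c) six times.
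\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:PA}(iii)]
It suffices to treat $b_n$, and we consider only the plus sign, the other being identical. Let $\bar b_n=b_n-\E b_n$, $\bar a_n=a_n-\E a_n$ and $\varphi_n=\sigma\sqrt{2n\log\log n}$. For fixed $x>0$,
\begin{equation}\label{eq:MD}
\P(\bar b_n>x\varphi_n)=(\log n)^{-x^2+o(1)}.
\end{equation}
The upper bound here follows from \eqref{eq:QP} and Chernoff's inequality. The lower bound follows by summing (i) over $\lfloor\sqrt n\rfloor$ consecutive values of $k$. Next, Proposition \ref{prop:GF}(a) with $u=1$ and $y=e^t$ gives $\log\E e^{t\bar a_n}=O(nt^2)$ for small $t$. Hence $\|\bar a_n\|_p\le C_p\sqrt n$ for every $p<\infty$.

\emph{Upper bound.} Let $x>1$, $x^{-2}<\kappa<1$ and $n_j=\lceil\exp(j^\kappa)\rceil$. By \eqref{eq:MD} and the Borel--Cantelli lemma, $\bar b_{n_j}\le x\varphi_{n_j}$ eventually. By \eqref{eq:drift}, for $n_j\le n\le n_{j+1}$,
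\[
\bar b_n-\bar b_{n_j}=\mathcal M_n-\sum_{k=n_j}^{n-1}\bar a_k/w_k,
\]
where $\mathcal M$ is a martingale that starts at zero and has increments bounded by one. We have $n_{j+1}-n_j=O(j^{\kappa-1}n_j)$. By the maximal form of Azuma's inequality, $\max|\mathcal M_n|$ exceeds $\sqrt{n_j}$ with probability at most $2\exp(-c_1j^{1-\kappa})$. The sum of $|\bar a_k|/w_k$ over this range has $L^p$ norm $O(j^{\kappa-1}\sqrt{n_j})$. So it exceeds $\sqrt{n_j}$ with probability $O(j^{-p(1-\kappa)})$. Both bounds are summable for large $p$. Hence $\limsup\bar b_n/\varphi_n\le x$ almost surely.

\emph{Lower bound.} Let $x<1$, $1<\kappa<x^{-2}$ and $n_j=\lceil\exp(j^\kappa)\rceil$. Define $b_j'$ in the same way as $b_{n_j}$, but with the choices $\omega_k$, $k\le n_{j-1}$, replaced by fresh copies, independently for each $j$. The variables $b_j'$ are independent, and $b_j'$ has the law of $b_{n_j}$. By \eqref{eq:MD} and the second Borel--Cantelli lemma, $b_j'-\E b_{n_j}>x\varphi_{n_j}$ infinitely often.

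Given the choices with $n_{j-1}<k\le n_j$, the variables $b_{n_j}$ and $b_j'$ have the same law. By Lemma \ref{lem:code} and the bounded differences inequality \cite{McD},
\[
\P(|b_{n_j}-b_j'|>\sqrt{n_j})\le4\exp(-c_1n_j/n_{j-1}),
\]
which is summable. Hence $\limsup\bar b_n/\varphi_n\ge x$ almost surely. Letting $x\to1$ in both bounds completes the proof.
\end{proof}

\end{document}
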